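\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.6em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Lin}{Lin}
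\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}

\title[Dade algebras, lifts and source algebras]{Normalized Dade algebras,
lifts of Brauer characters and bases of source algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite groups, Brauer characters, lifts, vertices, Dade algebras,
source algebras}

\begin{document}
\begin{abstract}
Cossey conjectured that an irreducible Brauer character of a
$p$-solvable group with vertex $Q$ has at most $|Q:Q'|$ lifts. We
prove this for every odd prime, and for $p=2$ when $Q$ has no
quaternion section. The proof splits normal $p'$-subgroups off a
lattice by means of normalized operators on a matrix algebra, labels
the lifts of a source by their determinants, and counts multiplicities
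in two ways. The same factorization disproves a conjecture of Barker
and Gelvin for every prime: the source algebra of a block of a solvable
group need not have a basis of units that is stable under the defect
group.
\end{abstract}
\maketitle

\section*{Background and main theorems}

Let $p$ be a prime and $G$ a finite $p$-solvable group. By the
Fong--Swan theorem, every $\varphi\in\IBr(G)$ has a \emph{lift}, that
is, a character $\chi\in\Irr(G)$ that agrees with $\varphi$ on the
$p$-regular elements. Let $Q$ be a vertex of $\varphi$. Fong's formula
for the degrees of the projective indecomposable characters shows that
there are at most $|Q|$ lifts; see \cite[Chapter~10]{Nav98}. In 2007,
Cossey \cite{Cos07} conjectured the much stronger bound $|Q:Q'|$ and
proved it for groups of odd order. Cossey, Lewis and Navarro
\cite{CLN11} proved it when $Q$ is abelian, and when $Q$ is normal and
$p$ is odd. Jin and Wang \cite{JW} studied the case $p=2$ by means of
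vertices of ordinary characters. To our knowledge, the conjecture has
remained open for every prime, even for solvable groups.

A second problem concerns source algebras. Let $A$ be a source algebra
of a block with defect group $D$ and fusion system $\FF$. Then $A$ has
a basis that is stable under left and right multiplication by $D$. It
is called \emph{uniform} if this basis can be chosen to consist of
units. Barker and Gelvin \cite[Conjecture~1.5]{BG22} conjectured that
every source algebra is uniform. This would make the stable basis a
characteristic biset for $\FF$. They proved that every block of a
$p$-solvable group has a uniform almost-source algebra. Cocone\c{t} and
Todea related the conjecture to hyperfocal subalgebras \cite{CT22} and
recently obtained reduction theorems for it \cite{CT26}.

Our approach to both problems is taken from Chen's construction of a
Galois-equivariant Dade--Glauberman--Nagao correspondence \cite{Che26}.
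There, a group acting on a matrix algebra of degree prime to $p$ is
realized by normalized operators, the determinant singles out one
integral lift of these operators, and a graded isomorphism splits the
matrix algebra off. These methods have their origins in the work of
Dade \cite{Dad78} and Puig (see \cite{The95}), and in Ladisch's magic
representations \cite{Lad11}. In \cite{Che26}, the normalization serves
to select one lift. Here we use the determinant to enumerate all of
them. Our main result is the following.

\begin{thmA}
Let $G$ be a finite $p$-solvable group, and let $\varphi\in\IBr(G)$
have vertex $Q$.
\begin{enumerate}
\item If $p$ is odd, then $\varphi$ has at most $|Q:Q'|$ lifts.
\item If $p=2$, then at most $|Q:Q'|$ lifts of $\varphi$ are induced
from characters of odd degree. If $Q$ has no section isomorphic to the
quaternion group $Q_8$, then $\varphi$ has at most $|Q:Q'|$ lifts in
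all.
\end{enumerate}
\end{thmA}

Thus Cossey's conjecture holds for all odd primes. The bound is
attained when $G=Q$. For $p=2$, we have not been able to remove the
hypothesis on $Q$, and we do not prove the conjecture in that case;
Remark~\ref{rem:two} identifies the obstacle. For the second problem,
the answer is negative for all primes.

\begin{thmB}
For every prime $p$, there are a finite solvable group $G$ and a
$p$-block of $G$ whose source algebras are not uniform. Moreover, their
stable bases are not $\FF$-stable bisets, where $\FF$ is the fusion
system of the block.
\end{thmB}

The proof of Theorem~A begins by writing each lift as the character of
a lattice induced from one whose endomorphism algebra is a Dade
algebra. On restriction to $Q$, a fixed source of $\varphi$ then lifts
in at most $|Q:Q'|$ ways, distinguished by their determinants. A
relative trace argument shows that different lifts of $\varphi$
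contribute independently to the multiplicity of this source, and the
bound follows by double counting. For Theorem~B, we construct a Dade
algebra whose class is stable under fusion, although its indecomposable
representative is not. The source algebra retains exactly this
representative.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:norm}
treats normalized lifts and the graded factorization, which
Section~\ref{sec:prim} applies to primitive characters.
Section~\ref{sec:count} contains the counting argument, and
Section~\ref{sec:source} constructs the source algebra. The proofs of
the two theorems are completed in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

This section collects the facts about vertices, Dade algebras and
source algebras that we need. General references are
\cite{The95,Lin18}.

\subsection{Coefficients, lifts and vertices}

All groups are finite and all modules are finitely generated left
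modules. We fix a $p$-modular system $(K,\OO,k)$ in which $\OO$ is
complete, $k$ is algebraically closed and $K$ contains the $|G|$-th
roots of unity. By Hensel's lemma, every unit of $\OO$ has an $n$-th
root in $\OO$ whenever $p\nmid n$. In particular, $K$ also splits all
central $p'$-extensions of sections of $G$. A bar denotes reduction
from $\OO$ to $k$. We write $\tr$ for the trace of a linear map and
$\Tr_Q^G$ for the relative trace. For a $p$-subgroup $P$, the group
$\Lin(P)=\Hom(P,\OO^\times)$ has order $|P:P'|$.

Let the simple $kG$-module $L$ afford $\varphi$. A vertex of $\varphi$
is a vertex of $L$. The character of an $\OO G$-lattice $X$ is a lift
of $\varphi$ if and only if $\bar X\cong L$. We use the following
standard facts.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item If $L=\Ind_W^GL_0$ is simple, then $L_0$ is simple, and its
vertices are vertices of $L$.
\item The vertices of an indecomposable module of dimension prime to
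$p$ are the Sylow $p$-subgroups.
\item The group $O_p(G)$ acts trivially on every simple $kG$-module and
is contained in its vertices.
\item If $R<P$ are $p$-groups, then every indecomposable summand of a
$kP$-module induced from $R$ has dimension divisible by $p$.
\end{enumerate}

\subsection{Dade algebras}

Let $P$ be a $p$-group. An $\OO P$-lattice $Y$ is an
\emph{endo-permutation lattice} if $\End_\OO(Y)$ has a basis that is
permuted by $P$ under conjugation. Direct summands, duals and tensor
products of such lattices are again of this kind. By a theorem of Dade,
the indecomposable summands of $Y$ of rank prime to $p$ are all
isomorphic; see \cite{Dad78} or \cite[\S28]{The95}. The reduction map
$\End_{\OO P}(Y)\to\End_{kP}(\bar Y)$ is surjective, since both
algebras are spanned by orbit sums. Hence \emph{an indecomposable
endo-permutation lattice has indecomposable reduction.}

\begin{definition}
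An $\OO W$-lattice $X$ is a \emph{Dade lattice} if its rank is prime to
$p$ and $\Res_PX$ is an endo-permutation lattice for every $p$-subgroup
$P$ of $W$.
\end{definition}

In this case, $\End_\OO(X)$ is a Dade $P$-algebra for all such $P$.

\subsection{Multiplicities and traces}

We detect multiplicities by the trace form, as in the work of Benson
and Carlson \cite{BC86}.

\begin{lemma}\label{lem:pairing}
Let $V$ and $M$ be $kP$-modules, where $V$ is indecomposable of
dimension prime to $p$. The rank of the bilinear form
\[
 \Hom_{kP}(V,M)\times\Hom_{kP}(M,V)\longrightarrow k,\qquad
 (f,g)\longmapsto\tr(gf),
\]
is the multiplicity of $V$ as a direct summand of $M$.
\end{lemma}

\begin{proof}
A direct decomposition of $M$ gives an orthogonal decomposition of the
form, so we may assume that $M$ is indecomposable. Every endomorphism
of $V$ is the sum of a scalar and a nilpotent map. If $M\not\cong V$,
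then $gf$ is never invertible, so $\tr(gf)=0$. If $M=V$, then $\tr(gf)$
is $\dim V$ times the product of the scalar parts of $f$ and $g$, and
the form has rank one.
\end{proof}

\subsection{Source algebras and stable bases}\label{sub:source}

Let $b$ be a block idempotent of $kG$ with defect group $D$. A
\emph{source idempotent} is a primitive idempotent $i$ of $(kGb)^D$
with $\Br_D(i)\neq0$, and $A=ikGi$ is the corresponding source algebra.
Up to isomorphism and an automorphism of $D$, the interior $D$-algebra
$A$ is independent of $i$. It determines the fusion system $\FF$ on
$D$.

Let $\Omega$ be a basis of $A$ with $D\Omega D=\Omega$. For $R\leq D$
and an injective homomorphism $\psi:R\to D$, the group
$\Delta_\psi=\{(\psi(u),u)\mid u\in R\}$ acts on $A$ by
$a\mapsto\psi(u)au^{-1}$. The number of its fixed points on $\Omega$ is
the dimension of a Brauer quotient:
\begin{equation}\label{eq:fixed}
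 |\Omega^{\Delta_\psi}|=\dim_kA(\Delta_\psi).
\end{equation}
If this number is nonzero, then $\psi$ is a morphism in $\FF$
\cite[Theorem~8.7.1]{Lin18}. If the biset $\Omega$ is $\FF$-stable,
then twisting the left action of $R$ by a morphism $\psi$ in $\FF$ does
not change the isomorphism type of the $(R,D)$-biset $\Omega$. In that
case,
\begin{equation}\label{eq:stable}
 |\Omega^{\Delta_\psi}|=|\Omega^{\Delta_{\mathrm{id}_R}}|.
\end{equation}

\section{Normalized lifts and graded factorizations}\label{sec:norm}

We now use the determinant in two ways: to label the lifts of a source,
and to normalize the operators that realize a group action on a matrix
algebra. Both results are classical in substance. We give them in the
form needed below, following the normalization in
\cite[Sections~3 and~4]{Che26}.

\subsection{The lifts of a source}

\begin{lemma}\label{lem:normal}
Let $P$ be a $p$-group and $V$ an indecomposable $kP$-module of
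dimension prime to $p$. Suppose that $V$ is the reduction of an
endo-permutation lattice. Then for each $\delta\in\Lin(P)$ there is, up
to isomorphism, exactly one endo-permutation lattice $V_\delta$ with
reduction $V$ and determinant $\delta$.
\end{lemma}

\begin{proof}
Let $Y_1$ and $Y_2$ be endo-permutation lattices with reduction $V$.
The endo-permutation lattice $Y_1^*\otimes Y_2$ has an indecomposable
summand $Z$ of rank prime to $p$. Then $\bar Z$ is an indecomposable
summand of the permutation module $V^*\otimes V$, and its dimension is
prime to $p$. Hence $\bar Z=k$, and $Z$ affords some
$\lambda\in\Lin(P)$.

Now $Y_1\otimes Z$ is a summand of $Y_1\otimes Y_1^*\otimes Y_2$. So is
$Y_2$, because $\OO$ is a summand of $Y_1\otimes Y_1^*$. Both summands
are indecomposable of rank prime to $p$, so $Y_2\cong Y_1\otimes Z$.
Conversely, every twist of $Y_1$ by a linear character is an
endo-permutation lattice with reduction $V$. Twisting by $\lambda$
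multiplies the determinant by $\lambda^{\dim V}$, and
$\lambda\mapsto\lambda^{\dim V}$ is a bijection of $\Lin(P)$.
\end{proof}

\subsection{Splitting off a normal \texorpdfstring{$p'$}{p'}-subgroup}

Let $N$ be a normal $p'$-subgroup of $W$, and let $\theta\in\Irr(N)$ be
$W$-invariant, with central idempotent $e$. Then
$S=\OO Ne=\End_\OO(Y)$, where the lattice $Y$ affords $\theta$.

\begin{proposition}\label{prop:factor}
There is a central extension $\widehat W$ of $W$ by a $p'$-group,
containing $N$ as a normal subgroup, with the following properties.
\begin{enumerate}
\item The lattice $Y$ extends to a Dade lattice for $\widehat W$.
\item If $X$ is an $\OO W$-lattice with $eX=X$, then its inflation to
$\widehat W$ is isomorphic to $Y\otimes X'$ for a lattice $X'$ of
$\widehat W/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Automorphisms of the matrix algebra $S$ are inner. For each $t$ in a
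transversal of $N$ in $W$, choose $\sigma(t)\in S^\times$ inducing the
same automorphism of $S$ as $t$. Since $p\nmid\theta(1)$, we may
rescale so that $\det\sigma(t)=1$. Put $\sigma(nt)=n\sigma(t)$ for
$n\in N$. For $v,w\in W$, the element
$\sigma(v)\sigma(w)\sigma(vw)^{-1}$ centralizes $S$ and is therefore a
scalar. Its $\theta(1)$-th power is a value of $\det\theta$. Hence it
lies in the $p'$-group $\mu$ of roots of unity of order dividing
$\theta(1)|N|$. Choose the transversal to contain $1$, with
$\sigma(1)=e$, and set
\[
 \widehat W=\{(\zeta\sigma(w),w)\mid\zeta\in\mu,\ w\in W\}
 \leq S^\times\times W.
\]
We identify $n\in N$ with $(ne,n)$.

The first projection extends $Y$ to $\widehat W$. Under conjugation,
$\End_\OO(Y)=S$ is a direct summand of the permutation module $\OO N$.
This proves (i). For (ii), take $X'=\Hom_{\OO N}(Y,X)$, on which $N$
acts trivially. The evaluation map $Y\otimes X'\to X$ is
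$\widehat W$-equivariant, and it is bijective because $S=\End_\OO(Y)$.
\end{proof}

\section{Primitive characters with irreducible reduction}\label{sec:prim}

The next proposition combines two known phenomena. For odd $p$, the
assertion about the rank is essentially Navarro's observation that a
$p$-special character with irreducible reduction is linear
\cite{Nav11}. The assertion about the endomorphism algebra is an
integral form of Puig's theorem on sources of simple modules of
$p$-solvable groups \cite[\S30]{The95}. One induction gives both.

\begin{proposition}\label{prop:prim}
Let $W$ be $p$-solvable, and let $X$ be an $\OO W$-lattice that affords
a primitive character $\chi$ and has simple reduction. Assume one of
the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The prime $p$ is odd.
\item The degree $\chi(1)$ is prime to $p$.
\item We have $p=2$, and a vertex of $\bar X$ has no section isomorphic
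to $Q_8$.
\end{enumerate}
Then $X$ is a Dade lattice.
\end{proposition}

\begin{proof}
We use induction on the index of the subgroup of elements that act on
$X$ by scalars. We may assume that $\chi$ is faithful, so this subgroup
is the cyclic group $Z=Z(W)$. If $W=Z$, then $X$ has rank one.
Otherwise, choose a chief factor $M/Z$ of $W$. By primitivity, $\chi$
is homogeneous on every normal subgroup. In particular, every abelian
normal subgroup is central.

\smallskip
\emph{Suppose that $M/Z$ is a $p'$-group.} Then $M=O_p(Z)\times N$ for
a normal $p'$-subgroup $N$ of $W$. Write $X\cong Y\otimes X'$ as in
Proposition~\ref{prop:factor}. Then $\bar X'$ is simple, and the
character of $X'$ is primitive, since a system of imprimitivity for
$X'$ would give one for $X$. The inverse image of $Z$ in $\widehat W$
acts by scalars on $X$ and on $Y$, hence on $X'$. Thus the whole
inverse image of $M$ acts on $X'$ by scalars.

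Conditions (a) and (b) pass to $X'$. Since $\dim\bar Y$ is prime to
$p$, the module $\bar X'$ is a summand of $\bar Y^*\otimes\bar X$. So
its vertices are isomorphic to sections of a vertex of $\bar X$, and
(c) also passes to $X'$. By induction, $X'$ is a Dade lattice. Hence so
is $Y\otimes X'$. Every $p$-subgroup of $W$ lifts isomorphically to
$\widehat W$, and therefore $X$ is a Dade lattice.

\smallskip
\emph{Suppose that $\VV=M/Z$ is an elementary abelian $p$-group.} We
derive a contradiction. The group $M$ is nilpotent; let $P$ be its
Sylow $p$-subgroup, so that $M=PZ$. Since $Z(M)=Z$, commutators define
a nondegenerate alternating form on $\VV$. Its values have order
dividing $p$. The irreducible constituent $\theta$ of $\chi_M$ thus has
degree $|\VV|^{1/2}$, which excludes (b).

Assume (c). The group $W$ acts irreducibly on $\VV$, and $|\VV|\geq4$.
So some element $t$ of odd order acts nontrivially on $\VV$. Put
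$R=[P,t]$. Its image $[\VV,t]$ in $\VV$ is nondegenerate, so $|R'|=2$
and $Z(R)=R\cap Z$. Since $R=[R,t]$, the element $t$ has no nontrivial
fixed point on $R/R'$. Hence $R\cap Z=R'$, and $R$ is extraspecial. It
has a nontrivial automorphism of odd order, so it is not dihedral of
order $8$. Every other extraspecial $2$-group contains $Q_8$. By (V3),
the group $R\leq O_2(W)$ lies in a vertex of $\bar X$, contrary to (c).

Finally, assume (a), and extend scalars to an algebraic closure of $K$.
The image of $M$ spans a matrix algebra $\cS$ of degree $\theta(1)$.
This algebra is the direct sum of the lines $\cS_v$ spanned by the
cosets $v\in\VV$. A basis of $\VV$ gives a presentation of $\cS$ with
generators $u_a$ and relations
\[
 u_a^p=1,\qquad u_au_{a'}=\zeta_{aa'}u_{a'}u_a.
\]
Hence $u_a\mapsto u_a^{-1}$ defines an automorphism $\iota$ of order
two. It belongs to the set $I$ of automorphisms of $\cS$ that send each
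$\cS_v$ to $\cS_{-v}$.

The group $W$ acts on $I$ by conjugation. An automorphism that
preserves every $\cS_v$ is given by a character of $\VV$. By
nondegeneracy, it is the conjugation $c_m$ by some $m\in M$. Thus
$I=\{c_m\iota\mid m\in M\}$. Since $c_m\iota c_m^{-1}=c_{m^2}\iota$ and
$p$ is odd, $M$ is transitive on $I$. The stabilizer $H$ of $\iota$ in
$W$ contains $Z$, so $W=HM=HP$.

Let $\iota$ be conjugation by $j\in\cS$, where $j^2=1$. For $h\in H$,
we have $hjh^{-1}=\pm j$. The trace of $j$ is nonzero because
$\theta(1)$ is odd, so the sign is $+$. As $j$ is not a scalar,
$\chi_H$ is reducible. However, $P$ acts trivially on $\bar X$ and
$W=HP$. So $\Res_H\bar X$ is simple, and $\chi_H$ is irreducible. This
is the required contradiction.
\end{proof}

\section{Multiplicities of normalized lifts}\label{sec:count}

In this section, $G$ is an arbitrary finite group and $p$ is an
arbitrary prime. We bound the number of lifts that are induced from
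Dade lattices. The inducing subgroup may vary with the lift, and no
comparison between the different subgroups is needed.

\subsection{A relative trace formula}

The following formula is an elementary substitute for Kn\"orr's
analysis of the multiplicity module of a simple module \cite{Kno79}.

\begin{lemma}\label{lem:trace}
Let $L=\Ind_W^GL_0$ be a simple $kG$-module with $p\nmid\dim L_0$, and
let $Q$ be a Sylow $p$-subgroup of $W$. Then
\[
 \Tr_Q^G(h)=\frac{|W:Q|}{\dim L_0}\,\tr(h)\cdot\mathrm{id}_L
 \qquad\bigl(h\in\End_{kQ}(L)\bigr).
\]
In particular, $\Tr_Q^G(h)=0$ implies $\tr(h)=0$.
\end{lemma}

\begin{proof}
By Schur's lemma, $\Tr_Q^G(h)$ is a scalar $\gamma$. Let $e$ be the
projection of $L$ onto $L_0$ along the other translates of $L_0$. Then
$\Tr_W^G(e)=\mathrm{id}_L$, so $\Tr_Q^G(e)=|W:Q|\,\mathrm{id}_L$.
Choose a set $T$ that is both a left and a right transversal of $Q$ in
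$G$. Then $T^{-1}$ is also a left transversal, and
\[
 \gamma\dim L_0=\sum_{g\in T}\tr(e\,ghg^{-1})
 =\sum_{g\in T}\tr(g^{-1}eg\,h)
 =\tr\bigl(\Tr_Q^G(e)h\bigr)=|W:Q|\tr(h).\qedhere
\]
\end{proof}

\subsection{The counting theorem}

\begin{theorem}\label{thm:count}
Let $G$ be a finite group, and let $\varphi\in\IBr(G)$ have vertex $Q$.
At most $|Q:Q'|$ lifts of $\varphi$ are afforded by lattices induced
from Dade lattices of subgroups of $G$.
\end{theorem}

\begin{proof}
Let $L$ afford $\varphi$. Suppose that the lattices
\[
 X_r=\Ind_{W_r}^GY_r\qquad(1\leq r\leq t)
\]
afford distinct lifts of $\varphi$, where $t\geq1$ and each $Y_r$ is a
Dade lattice. Then $\Hom_{\OO G}(X_s,X_r)=0$ for $r\neq s$. We identify
each $\bar X_r$ with $L$. By (V1) and (V2), we may assume that $Q$ is a
Sylow $p$-subgroup of $W_1$. Thus Lemma~\ref{lem:trace} applies to $L$
and $Q$.

Choose an indecomposable summand of $\Res_QY_1$ of rank prime to $p$,
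and let $V$ be its reduction. Then $V$ is indecomposable, and its
multiplicity $m$ in $\Res_QL$ is positive. For $\delta\in\Lin(Q)$, let
$V_\delta$ be the lattice of Lemma~\ref{lem:normal}, and let
$m_r(\delta)$ be its multiplicity in $\Res_QX_r$.

We first show that
\begin{equation}\label{eq:row}
 \sum_{\delta\in\Lin(Q)}m_r(\delta)=m\qquad(1\leq r\leq t).
\end{equation}
By Mackey's formula, $\Res_QX_r$ is a direct sum of lattices induced
from the subgroups $Q\cap gW_rg^{-1}$. If such a subgroup is proper in
$Q$, then the corresponding term contributes to neither side of
\eqref{eq:row}, by (V4). Each remaining term is the restriction to $Q$
of a conjugate of $Y_r$, and is therefore an endo-permutation lattice.
Its indecomposable summands have indecomposable reductions. By
Lemma~\ref{lem:normal}, such a summand has reduction $V$ exactly when
it is isomorphic to one of the $V_\delta$. This proves \eqref{eq:row}.

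Next we show that
\begin{equation}\label{eq:col}
 \sum_{r=1}^tm_r(\delta)\leq m\qquad(\delta\in\Lin(Q)).
\end{equation}
Fix $\delta$ and identify $\bar V_\delta$ with $V$. For each $r$,
choose $\OO Q$-homomorphisms
\[
 f_{r,a}:V_\delta\longrightarrow X_r,\qquad
 g_{r,a}:X_r\longrightarrow V_\delta\qquad(1\leq a\leq m_r(\delta))
\]
such that $g_{r,a'}f_{r,a}$ is the identity for $a=a'$ and is zero
otherwise. If $r\neq s$, then
\[
 \Tr_Q^G(f_{r,a}\,g_{s,a'})\in\Hom_{\OO G}(X_s,X_r)=0.
\]
Reducing this equation and applying Lemma~\ref{lem:trace}, we obtain
\[
 \tr(\bar g_{s,a'}\bar f_{r,a})=\tr(\bar f_{r,a}\bar g_{s,a'})=0.
\]
Consequently, the square matrix
$\bigl(\tr(\bar g_{s,a'}\bar f_{r,a})\bigr)$, indexed by all pairs
$(r,a)$ and $(s,a')$, is $\dim V$ times the identity matrix. It is
therefore invertible. By Lemma~\ref{lem:pairing}, its size is at most
$m$. This proves \eqref{eq:col}.

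Summing \eqref{eq:row} over $r$ and \eqref{eq:col} over $\delta$ gives
\[
 tm=\sum_{r,\delta}m_r(\delta)\leq|\Lin(Q)|\,m=|Q:Q'|\,m.
\]
Since $m>0$, the theorem follows.
\end{proof}

\section{A source algebra that is not uniform}\label{sec:source}

We now use the graded factorization in the opposite direction, to build
a block from a prescribed Dade algebra. The realization of
endo-permutation modules by extraspecial groups and tensor induction is
known; see \cite{HH56,Maz03}. The new point is the choice of the
module. We work over $k$ throughout this section.

\subsection{The groups}

Put $c=p$ if $p$ is odd and $c=4$ if $p=2$. Thus $c\geq3$. Choose odd
primes $\ell\equiv1$ and $q\equiv-1$ modulo $c$. Let $C$ be the
subgroup of order $c$ in the group of elements of norm one in
$\mathbb F_{q^2}^\times$.

Let $H=\mathbb F_\ell\rtimes U$ act on $\mathbb F_\ell$ by affine maps,
where $U\leq\mathbb F_\ell^\times$ has order $c$. Set
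\[
 E=C^{\mathbb F_\ell},\qquad\Lambda=E\rtimes H,\qquad D=E\rtimes U,
\]
where $H$ permutes the coordinates of $E$. Then $D$ is a Sylow
$p$-subgroup of $\Lambda$. Fix a generator of $C$, and let
$x_\omega\in E$ be this generator in the coordinate
$\omega\in\mathbb F_\ell$. Fix an isomorphism $\nu:U\to C$. Since $U$
fixes the coordinate $0$, the formulas
\[
 \lambda_1(eu)=e(0),\qquad\lambda_2(eu)=e(0)\nu(u)
 \qquad(e\in E,\ u\in U)
\]
define homomorphisms $D\to C$. They agree on $E$, whereas
$(\lambda_1,\lambda_2):D\to C\times C$ is surjective. Their common
kernel $E_0$ is generated by the $x_\omega$ with $\omega\neq0$.

Choose a nondegenerate alternating $\mathbb F_q$-bilinear form
$\langle\ ,\ \rangle$ on $\mathbb F_{q^2}$. Let
$N_*=\mathbb F_{q^2}\times\mathbb F_q$, with multiplication
\[
 (v,a)(v',a')=(v+v',\,a+a'+\langle v,v'\rangle).
\]
This group is extraspecial of order $q^3$, and $C$ acts on it by
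multiplication on the first coordinate. A faithful simple $kN_*$-module
$Y_*$ has dimension $q$ and is $C$-stable. As $C$ is cyclic, we may
extend $Y_*$ to $N_*\rtimes C$. Let $J$ be the indecomposable
$kC$-module of dimension $c-1$.

\begin{lemma}\label{lem:J}
The module $J$ is a summand of $\Res_CY_*$. Each of the $kC$-modules
$Y_*\otimes Y_*$ and $J\otimes J$ is the direct sum of $k$ and a free
module.
\end{lemma}

\begin{proof}
The images of the elements $(v,0)$ form a basis of $\End_k(Y_*)$. The
group $C$ permutes this basis with one fixed point, and all other
orbits are regular. Since all $kC$-modules are self-dual, this proves
the assertion about $Y_*\otimes Y_*$.

If $M$ is not free, then $M\otimes M^*$ is not free, because $M$ is a
summand of $M\otimes M^*\otimes M$. Hence $\Res_CY_*$ has exactly one
nonfree indecomposable summand. Its dimension is congruent to $q$
modulo $c$, so it is $J$. Finally, $J\otimes J$ is a nonfree summand of
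$Y_*\otimes Y_*$.
\end{proof}

Let $D$ act on $N_0=N_*\times N_*$ through $(\lambda_1,\lambda_2)$.
Then $Y_0=Y_*\otimes Y_*$ is a module for $N_0\rtimes D$. Define
\[
 N=\{f:\Lambda\to N_0\mid f(gd)=d^{-1}\cdot f(g)
 \text{ for }g\in\Lambda,\ d\in D\}\cong N_0^{\,\ell},
 \qquad G=N\rtimes\Lambda,
\]
where $\Lambda$ acts by left translation. The group $G$ is solvable,
$N$ is a $p'$-group, and $D$ is a Sylow $p$-subgroup of $G$.

\subsection{The graded factorization}

Evaluation at $1$ gives a surjection $ND\to N_0\rtimes D$. Inflate
$Y_0$ along this map, and let $Y$ be its tensor induction from $ND$ to
$G$. The restriction of $Y$ to $N$ is an outer tensor product of simple
modules, so it is simple. Let $b$ be the corresponding block idempotent
of $kN$. It is $G$-stable, and $kNb=\End_k(Y)$. Writing $\sigma$ for
the representation of $G$ on $Y$, we obtain a $\Lambda$-graded algebra
isomorphism
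\begin{equation}\label{eq:graded}
 kGb\xrightarrow{\ \sim\ }\End_k(Y)\otimes k\Lambda,\qquad
 gb\longmapsto\sigma(g)\otimes gN.
\end{equation}

Let $V$ be the inflation to $D$ of the outer tensor product
$J\otimes J$ along $(\lambda_1,\lambda_2)$. It is indecomposable of
dimension $(c-1)^2$, and $E_0$ acts trivially on it.

\begin{lemma}\label{lem:cap}
The module $V$ is a direct summand of $\Res_DY$.
\end{lemma}

\begin{proof}
We identify $G/ND$ with $\mathbb F_\ell$. The group $D$ fixes $0$, and
the stabilizer in $D$ of any other point is $E$. By the Mackey formula
for tensor induction, $\Res_DY\cong\Res_DY_0\otimes T$. Here $T$ is a
tensor product of modules that are tensor induced from
$\Lambda$-conjugates of $\Res_EY_0$.

Since $\lambda_1$ and $\lambda_2$ agree on $E$, Lemma~\ref{lem:J} shows
that $\Res_EY_0$ has a permutation basis with a fixed point.
Conjugation, tensor induction and tensor products preserve this
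property. Hence $k$ is a summand of $T$. Finally, $V$ is a summand of
$\Res_DY_0$, again by Lemma~\ref{lem:J}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $M$ be an indecomposable $kD$-module on which $E_0$ acts trivially.
Then the fixed-point algebra $(\End_k(M)\otimes k\Lambda)^D$ for the
diagonal conjugation action is local.
\end{lemma}

\begin{proof}
Put $S=\End_k(M)$. The natural map
$\pi:S\otimes k\Lambda\to S\otimes kH$ has nilpotent kernel. The
fixed-point algebra is spanned by the elements $\Tr_R^D(s\otimes g)$,
where $g\in\Lambda$, $R=C_D(g)$ and $s\in S^R$. If $g\in E$, then the
image of this element under $\pi$ lies in $S^D\otimes1$.

If $g\notin E$, then $g$ moves some $\omega\neq0$, so $x_\omega\notin
R$. Hence $p$ divides $|RE_0:R|$. As $E_0$ acts trivially on
$S\otimes kH$, we obtain
\[
 \pi\bigl(\Tr_R^{RE_0}(s\otimes g)\bigr)=|RE_0:R|\,\pi(s\otimes g)=0.
\]
Thus $\pi\bigl(\Tr_R^D(s\otimes g)\bigr)=0$. So $\pi$ maps the
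fixed-point algebra into the local algebra $S^D$, and the result
follows.
\end{proof}

\begin{proposition}\label{prop:source}
The idempotent $b$ is a block of $kG$ with defect group $D$. It has the
source algebra
\[
 A=\End_k(V)\otimes k\Lambda,
\]
in which $u\in D$ is mapped to $\rho(u)\otimes u$, where $\rho$ is the
representation of $D$ on $V$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:local} with $M=k$ shows that $k\Lambda$ is a block
algebra. By \eqref{eq:graded}, so is $kGb$. Let
$\varepsilon\in\End_k(Y)^D$ be a projection onto the summand $V$, and
let $i\in(kGb)^D$ correspond to $\varepsilon\otimes1$. Then
$ikGi\cong A$ as interior $D$-algebras. By Lemma~\ref{lem:local} with
$M=V$, the idempotent $i$ is primitive in $(kGb)^D$.

The trace of $i$ on $Y$ is $(c-1)^2\neq0$, whereas relative traces from
proper subgroups of $D$ have trace zero. Hence $\Br_D(i)\neq0$. As $D$
is a Sylow $p$-subgroup of $G$, it is a defect group of $b$, and $i$ is
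a source idempotent.
\end{proof}

\subsection{Brauer quotients}

Put $x=x_0$ and $z=x_1$. These elements are conjugate in $\Lambda$. On
$V$, however, $z$ acts trivially, while
$\Res_{\langle x\rangle}V\cong J\otimes J$ is the sum of $k$ and a
nonzero free module. Let $\psi:\langle x\rangle\to D$ send $x$ to $z$.

\begin{lemma}\label{lem:brauer}
We have
\[
 \dim_kA(\Delta_\psi)=(c-1)^2\,|C_\Lambda(x)|,\qquad
 \dim_kA(\Delta_{\mathrm{id}_{\langle x\rangle}})=|C_\Lambda(x)|.
\]
\end{lemma}

\begin{proof}
Both groups permute the subspaces $\End_k(V)\otimes g$ for
$g\in\Lambda$. Only the stable subspaces contribute to the Brauer
quotients.

For $\Delta_\psi$, these are indexed by the $|C_\Lambda(x)|$ elements
$g$ with $gxg^{-1}=z$. On each of them, the generator $(z,x)$ acts by
\[
 s\longmapsto\rho(z)s\rho(x)^{-1}=s\rho(x)^{-1}.
\]
The resulting module is a sum of $\dim V=(c-1)^2$ copies of
$\Res_{\langle x\rangle}V^*$, and each copy has a one-dimensional
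Brauer quotient.

For the untwisted diagonal, the stable subspaces are indexed by
$C_\Lambda(x)$. Each is isomorphic to
$\Res_{\langle x\rangle}(V\otimes V^*)$, which is the sum of $k$ and a
free module.
\end{proof}

\section{Proofs of the main theorems and consequences}\label{sec:end}

We first deduce Theorem~A from Sections~\ref{sec:prim}
and~\ref{sec:count}, and then Theorem~B from Section~\ref{sec:source}.

\subsection{The number of lifts}

\begin{proof}[Proof of Theorem~A]
Let $\chi$ be a lift of $\varphi$. Write $\chi=\chi_0^G$ for a
primitive character $\chi_0$ of a subgroup $W$. If $p=2$ and $\chi$ is
induced from a character of odd degree, choose $\chi_0$ of odd degree.
Let the lattice $X$ afford $\chi_0$. Then $\Ind_W^G\bar X$ is the
simple module affording $\varphi$. By (V1), the module $\bar X$ is
simple, and its vertices are conjugate to $Q$ in $G$.

In each case of the theorem, one of the conditions of
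Proposition~\ref{prop:prim} holds. Hence $X$ is a Dade lattice, and
Theorem~\ref{thm:count} gives the bound.
\end{proof}

Lattices of rank one are Dade lattices. Theorem~\ref{thm:count}
therefore has the following consequence, in which neither the group nor
the prime is restricted.

\begin{corollary}
Let $G$ be a finite group, and let $\varphi\in\IBr(G)$ have vertex $Q$.
Then $\varphi$ has at most $|Q:Q'|$ monomial lifts. In particular,
Cossey's conjecture holds for $M$-groups at every prime.
\end{corollary}

\begin{remark}\label{rem:two}
For $p=2$, a lift need not be induced from a Dade lattice. The
irreducible Brauer character of degree $2$ of $\GL_2(3)$ has vertex
$Q_8$ and three lifts, two of which are faithful and primitive. The
conjectured bound is $4$, so it holds in this example. However,
Theorem~\ref{thm:count} does not count the two faithful lifts, and a
proof of the full conjecture for $p=2$ would have to account for
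characters of this kind.
\end{remark}

\subsection{Stable bases}

\begin{proof}[Proof of Theorem~B]
Let $G$, $b$ and $A$ be as in Proposition~\ref{prop:source}, and let
$\Omega$ be a basis of $A$ with $D\Omega D=\Omega$. By
\eqref{eq:fixed} and Lemma~\ref{lem:brauer}, the set
$\Omega^{\Delta_\psi}$ is nonempty. So $\psi$ is a morphism in $\FF$.
Since $c\geq3$, the same lemma shows that \eqref{eq:stable} fails.
Hence $\Omega$ is not $\FF$-stable.

Let $w\in\Omega^{\Delta_\psi}$, so that $zw=wx$. If $w$ were a unit,
then the images of $x$ and $z$ would be conjugate in $A^\times$. But
$V$ is an $A$-module through the augmentation of $k\Lambda$, and on it
$z$ acts trivially while $x$ does not. Thus $w$ is not a unit, and $A$
is not uniform.

A source algebra of the corresponding block over $\OO$ reduces to $A$.
Its stable bases reduce to stable bases of $A$, and units reduce to
units. So both conclusions hold over $\OO$ as well.
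\end{proof}

\begin{remark}
By \eqref{eq:graded}, the functor $Y\otimes_k-$ is a Morita equivalence
between $k\Lambda$ and $kGb$. Its source is an endo-permutation module,
since $\End_k(Y)$ is a summand of $kN$. By Lemma~\ref{lem:local}, the
algebra $k\Lambda$ is its own source algebra, and it has the stable
basis of units $\Lambda$. Hence uniformity cannot be transported along
basic Morita equivalences without further hypotheses; compare
\cite{CT22}. Theorem~B does not affect the weaker conjecture
\cite[Conjecture~1.3]{BG22} on almost-source algebras.
\end{remark}

\end{document}
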